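\documentclass[11pt]{llncs}
\usepackage{amssymb,amsmath,fullpage}

\begin{document}

\title{Edit Distance of Compressed Strings\\ Below the $O(nN)$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Let two strings of total length $N$ be given by straight-line programs of total size $n$. Hermelin, Landau, Landau and Weimann computed their edit distance in $O(nN\log(N/n))$ time for rational scoring functions, and in $O(n^{2/3}N^{4/3})$ time for arbitrary ones. Gawrychowski improved the first bound to $O(nN\sqrt{\log(N/n)})$, leaving open the question of Lifshits whether $O(nN)$ time suffices.

We show that it does, and that $nN$ is not the limit. For rational scoring functions we give a deterministic word RAM algorithm that runs in $O(nN\log\log N/\log^{1/4}N)$ time. One of its ingredients is an $O(m\sqrt{\log m})$ time algorithm for multiplying $m\times m$ unit-Monge matrices.

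We also show that any polynomial improvement on $n^{2/3}N^{4/3}$ for arbitrary scoring functions, at any polynomial compression ratio, would give an exponential speedup for satisfiability of formulas of subexponential size.
\end{abstract}

\section{Introduction}

A compressed representation of a string exposes its repetitions, and an algorithm can use them to avoid doing the same work twice. Straight-line programs (SLPs) are the standard setting for this idea, since the Lempel--Ziv family, run-length encoding and dictionary methods all convert to SLPs with at most logarithmic loss~\cite{Rytter}.

Edit distance is a natural test case. For strings of total length $N$, the classical dynamic program takes $O(N^2)$ time~\cite{WF}. Masek and Paterson~\cite{MP} reduced this to $O(N^2/\log^2N)$ on a unit-cost RAM, for a fixed alphabet and a rational scoring function. Now suppose that the strings have SLPs of total size $n$. For rational scoring functions, Tiskin~\cite{Tiskin} obtained $O(nN\log N)$ time, Hermelin, Landau, Landau and Weimann~\cite{HLLW} obtained $O(nN\log(N/n))$, and Gawrychowski~\cite{Gaw} obtained $O(nN\sqrt{\log(N/n)})$, the best bound known to us. For arbitrary scoring functions the bound is $O(n^{2/3}N^{4/3})$~\cite{HLLW}. All these results stop short of a question posed by Lifshits~\cite{Lifshits}:
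\begin{quote}
Can the edit distance of two SLP-compressed strings be computed in $O(nN)$ time?
\end{quote}

\subsection{Our results}

We work on the word RAM with words of $\Omega(\log N)$ bits. As in~\cite{HLLW}, the alphabet and the scoring function are fixed. For rational scoring functions the answer to the question is yes.

\begin{theorem}\label{thm:main}
For every rational scoring function, the edit distance of two strings of total length $N$, given by SLPs of total size $n$, can be computed deterministically in $O(nN\log\log N/\log^{1/4}N)$ time. More precisely, with $L=\log(N/n+\log N)$, the time is
\[
O\Big(nN\cdot\frac{\log\log N}{\log N}\cdot\min\big\{L,\ \sqrt{L}\,\log^{1/4}N\big\}\Big).
\]
\end{theorem}

For every $n\le N/\log N$ this improves on~\cite{Gaw} by a factor of $\Omega(\log^{3/4}N/\log\log N)$. For incompressible strings, where $n=\Theta(N/\log N)$, it is within a factor of $(\log\log N)^2$ of the Masek--Paterson bound.

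The proof accelerates both primitives of the earlier algorithms. First, the dynamic program crosses a block with boundary size $m$ in $O(m(\log\log N)^2/\log N)$ time instead of $O(m)$. Second, the succinct $DIST$ tables of two blocks are merged faster than in Tiskin's $O(m\log m)$ time.

\begin{theorem}\label{thm:product}
The distance product of two $m\times m$ simple unit-Monge matrices, represented by permutations, can be computed deterministically in $O(m\sqrt{\log m})$ time.
\end{theorem}

One would like to remove rationality from Theorem~\ref{thm:main}. Our last result is evidence that this is impossible, and that the exponents in $n^{2/3}N^{4/3}$ are the right ones. A \emph{formula} is a tree of binary AND and OR gates over literals.

\begin{theorem}\label{thm:lower}
For all $\alpha\in(0,1)$ and $\varepsilon>0$, there is a fixed metric scoring function, over a fixed alphabet and with algebraic costs, with the following property. If the edit distance of instances with $n\le N^\alpha$ can be computed in $O(N^{(4+2\alpha)/3-\varepsilon})$ time, then for some $\delta>0$ satisfiability of formulas with $v$ variables and size $2^{o(v)}$ can be decided in $O(2^{(1-\delta)v})$ time.
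\end{theorem}

Theorem~\ref{thm:lower} is a reduction, so the lower bound it gives is conditional. We do not know whether the power of the logarithm in Theorem~\ref{thm:main} is optimal.

\subsection{Related Work}

The block framework and the partition of the strings are from~\cite{HLLW}, in the streamlined form of~\cite{Gaw}. The encoding of blocks by permutations, the blow-up for rational weights, and the merging walk of Lemma~\ref{lem:ant} are due to Tiskin~\cite{TiskinBook,Tiskin}. Processing $\sqrt{\log N}$ levels of a recursion on short packed labels is the idea behind the inversion counting algorithm of Chan and P\u{a}tra\c{s}cu~\cite{CP}. Koo~\cite{Koo} used a multiway version of Tiskin's recursion, with a coarse grid, in a massively parallel algorithm. Gawrychowski, Gorbachev and Kociumaka~\cite{GGK} extended the multiplication algorithm to build a structure for witness queries; our oracle is in the same spirit. The main difficulty in our merge is that the walk creates new points, whose short labels must be prepared before it runs.

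Abboud, Backurs, Bringmann and K\"unnemann~\cite{ABBK} proved an $(nN)^{1-o(1)}$ lower bound for the longest common subsequence of compressed strings under the Strong Exponential Time Hypothesis. We avoid that hypothesis, since refutations of even the Exponential Time Hypothesis have been announced~\cite{OpenAI,MIT}. We follow instead Abboud, Hansen, Vassilevska Williams and Williams~\cite{AHVW}, who based the hardness of uncompressed edit distance on far more expressive satisfiability problems. We know of no algorithm as in the conclusion of Theorem~\ref{thm:lower}. A conditional separation between weighted and unweighted edit distance, parameterized by the distance, was given in~\cite{CKW}.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:block} recalls the block algorithm. Sections~\ref{sec:merge} and~\ref{sec:output} present the two faster primitives. Section~\ref{sec:hard} constructs the hard instances. Section~\ref{sec:together} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:lower}.

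\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{0,\dots,m-1\}$ and $w=\lceil\log N\rceil$, and assume that $N$ is large.

\medskip\noindent\textbf{Edit distance and SLPs:}
The edit distance of $A=a_1a_2\cdots$ and $B=b_1b_2\cdots$ is the last entry of the table given by $T[0,0]=0$ and
\[
T[i,j]=\min\{T[i-1,j]+\mathrm{del}(a_i),\ T[i,j-1]+\mathrm{ins}(b_j),\ T[i-1,j-1]+\mathrm{rep}(a_i,b_j)\},
\]
where terms with a negative index are omitted. An SLP is an acyclic grammar with one rule, $X\to a$ or $X\to YZ$, for each variable. Its size is the number of variables. We assume that all variables are used, so $n=O(N)$. Also $n=\Omega(\log N)$.

\medskip\noindent\textbf{Permutations:}
For a set $P$ of points $(r,c)$, with \emph{row} $r$ and \emph{column} $c$, let
\[
P^\Sigma(i,k)=|\{(r,c)\in P: r\ge i,\ c<k\}|.
\]
We identify a permutation $\pi$ of $[m]$ with its points $(r,\pi(r))$. The matrices $(\pi^\Sigma(i,k))_{0\le i,k\le m}$ are the \emph{simple unit-Monge matrices}. The \emph{product} $\pi\boxdot\rho$ is defined by
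\[
(\pi\boxdot\rho)^\Sigma(i,k)=\min_j\big(\pi^\Sigma(i,j)+\rho^\Sigma(j,k)\big).
\]
It is again a permutation (see Lemma~\ref{lem:ant}). A \emph{staircase} is a function $f:\{0,\dots,m\}\to\mathbb Z$ with increments in $\{0,1\}$. A permutation acts on staircases by
\[
(f\odot\pi)(k)=\min_i\big(f(i)+\pi^\Sigma(i,k)\big).
\]
This action preserves $f(0)$ and $f(m)$, and $(f\odot\pi)\odot\rho=f\odot(\pi\boxdot\rho)$. The direct sum $\mathrm{id}\oplus\pi\oplus\mathrm{id}$ acts as $\pi$ on the middle part of $f$ and leaves the rest unchanged. The action determines $\pi$, since $f(i)=\max(0,i-i_0)$ is mapped to $\pi^\Sigma(i_0,\cdot)$. In particular, padding with an identity commutes with taking products.

A matrix $H$ is \emph{Monge} if $H(i,k)+H(i',k')\le H(i,k')+H(i',k)$ whenever $i<i'$ and $k<k'$. Every $\pi^\Sigma$ is Monge. In a Monge matrix, the row of the topmost minimum of a column is nondecreasing in the column. The SMAWK algorithm~\cite{SMAWK} finds these rows for a $p\times q$ matrix with $O(p+q)$ entry evaluations and $O(p+q)$ further time.

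\medskip\noindent\textbf{Packed lists:}
Lists of short items are packed into words. A staircase is stored as $f(0)$ and its bit string of increments. A set of points is stored as two lists, one sorted by row and one by column. A \emph{scan} is a fixed program with $O(1)$ registers that reads $O(1)$ lists sequentially, each in one direction, and appends to $O(1)$ lists. We use the Four Russians technique in the following form.

\begin{lemma}\label{lem:scan}
After $O(N)$ preprocessing, $t$ steps of a scan whose items and registers have $O(\beta)$ bits, where $1\le\beta=O(w)$, can be executed in $O(1+t\beta/w)$ time.
\end{lemma}
\begin{proof}
For a small constant $c>0$, the next $\lfloor cw/\beta\rfloor$ steps depend on at most $w/2$ bits. Tabulate their effect on the registers, the reading positions and the output, for every $\beta\le cw$. If $\beta>cw$, run the scan directly. \qed
\end{proof}

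\section{The Block Edit-Distance Algorithm}\label{sec:block}

This section restates known material in the form we need. Scale the rational costs to integers. Let $g(a,b)=\max\{0,\mathrm{del}(a)+\mathrm{ins}(b)-\mathrm{rep}(a,b)\}$, and let the constant $W\ge1$ bound $g$. Put
\[
\Phi[i,j]=Wj+T[i,j]-\sum_{i'\le i}\mathrm{del}(a_{i'})-\sum_{j'\le j}\mathrm{ins}(b_{j'}).
\]
Then $\Phi[i,0]=0$, $\Phi[0,j]=Wj$, and
\begin{equation}\label{eq:phi}
\Phi[i,j]=\min\{\Phi[i,j-1]+W,\ \Phi[i-1,j-1]+W-g(a_i,b_j),\ \Phi[i-1,j]\}.
\end{equation}
By induction, a step up or to the right increases $\Phi$ by some $d\in\{0,\dots,W\}$. Encode such a step by the increments $1^d0^{W-d}$.

Substrings $X$ of $A$ and $Y$ of $B$ define a \emph{block} of the table. Its \emph{input} is the staircase read up its left side and then along its top. Its \emph{output} is read along its bottom and then up its right side.

\begin{lemma}\label{lem:block}
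There is a permutation $\pi_{X,Y}$ of $[W(|X|+|Y|)]$ that maps the input of every block with substrings $X,Y$ to its output. If $X=X_1X_2$ or $Y=Y_1Y_2$, it is obtained from the permutations of the two parts by one product.
\end{lemma}
\begin{proof}
For single letters with $g(a,b)=g$, split $[2W]$ into consecutive intervals $I_1,\dots,I_4$ of lengths $W-g,g,g,W-g$. Let $\pi$ map them onto $I_4,I_2,I_3,I_1$ respectively, reversing each. Both $\pi$ and $\pi^{-1}$ decrease on each half of $[2W]$. Hence $\pi^\Sigma$ is concave on $[0,W]$ and on $[W,2W]$ in each argument. So is the input $f$. Therefore the minimum defining $(f\odot\pi)(k)$ is attained at some $i\in\{0,W,2W\}$, and $f\odot\pi$ is concave on both halves, as the encoding requires. Its value at $W$ is $\min\{f(0)+W,\,f(W)+W-g,\,f(2W)\}$, in agreement with (\ref{eq:phi}).

For longer strings, process the two parts in turn:
\begin{align*}
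\pi_{X,Y_1Y_2}&=(\pi_{X,Y_1}\oplus\mathrm{id}_{W|Y_2|})\boxdot(\mathrm{id}_{W|Y_1|}\oplus\pi_{X,Y_2}),\\
\pi_{X_1X_2,Y}&=(\mathrm{id}_{W|X_2|}\oplus\pi_{X_1,Y})\boxdot(\pi_{X_2,Y}\oplus\mathrm{id}_{W|X_1|}).
\end{align*}
\qed
\end{proof}

We call $\pi_{X,Y}$ the succinct $DIST$ table of the block.

\begin{lemma}[\cite{HLLW,Gaw}]\label{lem:partition}
For any $x\ge2$, one can construct in $O(N)$ time a grammar of size $O(n)$ whose variables derive strings of length at most $2x$, and write $A$ and $B$ as concatenations of $O(1+N/x)$ of these variables.
\end{lemma}
\begin{proof}
Call a variable \emph{long} if it derives at least $x$ letters. Keep the short variables. Decompose each long variable $X\to YZ$ into a prefix, a sequence of pieces and a suffix, where the prefix and suffix are shorter than $x$ and may be empty.

If $Y$ and $Z$ are short, $X$ is a single piece. If only $Y$ is long, concatenate its suffix with $Z$. The result is the suffix of $X$ if it is short, and a new piece otherwise. The case where only $Z$ is long is symmetric. If both are long, the suffix of $Y$ and the prefix of $Z$ form a piece.

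This creates at most one rule per variable. A short piece arises only at a node of the parse tree with two long children, and there are at most $N/x$ such nodes. A traversal of the parse tree lists the pieces. \qed
\end{proof}

\noindent\textbf{Block Edit Distance}
\begin{enumerate}
\item Apply Lemma~\ref{lem:partition}, for a value of $x$ to be chosen later.
\item Build a repository of the tables $\pi_{X,Y}$ for all pairs of variables, bottom-up, using $O(n^2)$ products.
\item Visit the $O(N^2/x^2)$ blocks row by row, computing each output from its input.
\item Recover $\Phi[|A|,|B|]$, and thus the edit distance, from the increments along the last row.
\end{enumerate}
We pad all permutations and staircases to a common size $m$, a power of two.

\section{Constructing the $DIST$ Repository}\label{sec:merge}

Let $\pi$ and $\rho$ be permutations of $[m]$. For a dyadic interval $J=[s,t)$, define
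\[
F_J(i,k)=\min_{s\le j\le t}\Big(|\{u\in[s,j):\pi^{-1}(u)\ge i\}|+|\{u\in[j,t):\rho(u)<k\}|\Big).
\]
We will see that $F_J=P_J^\Sigma$ for a set $P_J$ that matches the rows $\pi^{-1}(J)$ bijectively to the columns $\rho(J)$. Then $P_{[m]}=\pi\boxdot\rho$. For $J=\{u\}$ we take the single point $(\pi^{-1}(u),\rho(u))$.

Suppose that the two halves of $J$ have sets $P_0$ and $P_1$. Let $r_b(i)$ count the points of $P_b$ in rows $\ge i$, and let $c_b(k)$ count those in columns $<k$. Then
\begin{equation}\label{eq:split}
F_J(i,k)=\min\{P_0^\Sigma(i,k)+c_1(k),\ r_0(i)+P_1^\Sigma(i,k)\}.
\end{equation}
The first term minus the second is
\[
\Delta(i,k)=|\{(r,c)\in P_1:r<i,\ c<k\}|-|\{(r,c)\in P_0:r\ge i,\ c\ge k\}|.
\]
This function has increments in $\{0,1\}$ in both arguments, and $\Delta(0,k)\le0\le\Delta(i,m)$.

The \emph{walk} of $J$ goes from $(m,0)$ to $(0,m)$. At $(i,k)$, if $\Delta(i,k)=0$ and $k<m$, it \emph{crosses column $k$} to $(i,k+1)$. Otherwise it \emph{crosses row $i-1$} to $(i-1,k)$. Along the walk $\Delta\in\{0,1\}$. The first position with second coordinate $k$ is $(h(k),k)$, where
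\[
h(k)=\max\{i:\Delta(i,k)\le0\},
\]
except that the walk may first have to climb to it in order to return $\Delta$ to $0$. In other words, $(h(k),k)$ is the first position with second coordinate $k$ at which $\Delta=0$.

Call a point of $P_0$ \emph{bad} if its row is crossed before its column, and a point of $P_1$ \emph{bad} if its column is crossed before its row. By the formula for $\Delta$, a crossing changes $\Delta$ exactly when the crossed row or column holds a bad point. So bad columns and bad rows alternate. Pair each bad column $k$ with the next bad row, which is $h(k+1)$, and call the pair a \emph{new point}.

\begin{lemma}[Tiskin~\cite{Tiskin}]\label{lem:ant}
Let $P_J$ be $P_0\cup P_1$ with the bad points replaced by the new points. Then $P_J^\Sigma=F_J$.
\end{lemma}
\begin{proof}
Let $i\le h(k)$, so that the first term of (\ref{eq:split}) is minimal. It equals $c_0(k)+c_1(k)$ minus the number of points of $P_0$ in the quadrant $r<i$, $c<k$. In that quadrant columns are crossed before rows, and there are no new points. So $P_J$ agrees with $P_0$ there, which gives the claim.

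Let $i>h(k)$, so that the second term is minimal. It equals $r_0(i)+r_1(i)$ minus the number of points of $P_1$ in the quadrant $r\ge i$, $c\ge k$. There rows are crossed before columns, so $P_J$ agrees with $P_1$. \qed
\end{proof}

The walk can be run as a scan. Merge the lists of $P_0$ and $P_1$, tagging each point with its origin. Keep one head on the next uncrossed row of the row list. Keep another on the next uncrossed column of the column list, except that it waits on a bad column until that column is paired. Apart from copying, the scan needs only three operations:
\begin{enumerate}
\item[(a)] compare the rows of the two points under the heads;
\item[(b)] compare their columns;
\item[(c)] append to both output lists the point formed by the row under the row head and the column under the column head.
\end{enumerate}

An \emph{oracle} for $P$ is a structure that evaluates $P^\Sigma$ in $O(w^2)$ time. We get one for $P_J$ as a by-product. For $J$ and each of its dyadic subintervals, record three bit strings: the tags in row order, the tags in column order, and the sequence of row and column crossings, ignoring empty rows and columns. Store a prefix sum for every $w$ bits, so that rank and select take $O(w)$ time. Express a query $(i,k)$ by its ranks among the rows and columns of $P_J$. The third string tells which term of (\ref{eq:split}) is minimal. The first two give the additive term, and the ranks of the query in the one half that is needed. A query thus follows a single path of length $O(w)$.

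\begin{lemma}\label{lem:merge}
Let $w\le m=O(N)$. The product $\pi\boxdot\rho$ and an oracle for it can be computed in $O(m\mu(m))$ time, where $\mu(m)=\log m\cdot\min\{\log m,\sqrt w\}/w$.
\end{lemma}
\begin{proof}
Let $K=2^{\lceil\sqrt w\rceil}$ and $G=K^3$. If $m\le G$, compute the sets $P_J$ level by level. The lists of a level are concatenated, so the whole level is handled by $O(1)$ scans on items of $O(\log m)$ bits. The total time is $O(m\log^2m/w)$, which is also $O(m)$.

Now let $m>G$. Consider the top $\log K$ levels of the tree of dyadic intervals, a tree with $K$ leaves. For each leaf, replace rows and columns by their ranks, compute its set and oracle recursively, and restore the coordinates. Outside the recursive calls this takes $O(m)$ time. We show how to perform all the walks of the top tree in $O(m)$ time as well. The recursion has depth $O(\log m/\sqrt w)$, so this proves the lemma.

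Divide the rows, and likewise the columns, into \emph{strips} of $G$ consecutive indices. A row strip and a column strip define a \emph{tile}. A tile is \emph{occupied} if it contains a point of $P_J$ for some node $J$ of the top tree.

\smallskip\noindent\emph{Finding the occupied tiles.}
We do this before running any walk. For a node $J$, we can evaluate $F_J$ and $\Delta$ at any position in $O(Kw^2)$ time, using (\ref{eq:split}), the oracles of the leaves, and binary search in their lists. Compute $h(k)$ by binary search for all multiples $k$ of $G$. The new points of $J$ in columns $[k,k+G)$ have rows in $[h(k+G),h(k))$. As $h$ is monotone, this leaves $O(m/G)$ candidate tiles for $J$. The values of $F_J$ at the four corners of a candidate give the number of points of $P_J$ in it. Over all nodes, the time is $O(K\cdot(m/G)\cdot Kw^3)=O(m)$.

Every point of every $P_J$ either belongs to a leaf or is new at some node. Adding the tiles of the leaf points therefore gives all occupied tiles. There are $O(m)$ of them, and radix sort produces the sorted list of occupied tiles of each strip.

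\smallskip\noindent\emph{Short labels.}
A row or column is used by one node on each level. So a strip has at most $G(1+\log K)$ occupied tiles. Store the row list of each node strip by strip, and represent a point $(r,c)$ by
\[
\big(r\bmod G,\ \ c\bmod G,\ \ \text{the rank of its tile among the occupied tiles of its row strip}\big).
\]
Treat the column lists symmetrically. A label has $O(\sqrt w)$ bits. The radix sorts supply the labels at the leaves, and the labels at the root are decoded from the lists of occupied tiles, all in $O(m)$ time.

\smallskip\noindent\emph{The walks.}
Two lists are merged strip by strip, using the offsets modulo $G$. During a walk, suppose that the row head is in strip $R$ and the column head is in strip $S$. We keep in registers the number of occupied tiles of $R$ that precede the tile $(R,S)$, the corresponding number for $S$, and a bit telling whether $(R,S)$ is occupied.

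A label from the row list now reveals whether its column lies before, inside or after $S$. If it lies inside, the offsets finish the comparison. This gives (b), and (a) is symmetric. A point created by (c) lies in $(R,S)$. That tile is then occupied, and the registers hold its two ranks.

Whenever a head enters another strip, we interrupt the scan and recompute the registers by binary search. There are $O(m/G)$ interruptions per node, costing $O(Kwm/G)=O(m)$ in all. The scans make $O(m\log K)$ steps on items of $O(\sqrt w)$ bits. By Lemma~\ref{lem:scan} they take $O(m)$ time. They also write the bit strings of the oracle. \qed
\end{proof}

Padding to a power of two and taking $N=m$ proves Theorem~\ref{thm:product}.

\section{Computing the Output of a Block}\label{sec:output}

A permutation occupies $\Theta(m\log m)$ bits, which is in general too much to read for every block. We read only $O(m\log w)$ bits of local information, found near the positions where the minima are attained.

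\begin{lemma}\label{lem:output}
Let $w\le m=O(N)$. A permutation $\pi$ of $[m]$ with an oracle can be preprocessed in $O(m\mu(m))$ time so that, for any staircase $f$, we can compute $f\odot\pi$ in $O(m\log^2w/w)$ time.
\end{lemma}
\begin{proof}
We use strips and tiles again, now of side $G=\min\{m,2^{\lceil3\log w\rceil}\}$. For each row strip, store the sorted list of the columns of its points. Also store, in row order, each point's rank in that list and its column modulo $G$. Do the same for the column strips. Merge sort builds these lists with $O(\log G)$ scans, in $O(m\log m\log w/w)=O(m\mu(m))$ time.

Given $f$, first compute its values at the multiples of $G$, in $O(m/w)$ time. For a row strip $R=[i_0,i_1)$, let
\[
H(R,k)=\min_{i\in R}\big(f(i)+\pi^\Sigma(i,k)\big).
\]
Then $(f\odot\pi)(k)=\min\{f(m),\min_RH(R,k)\}$.

\smallskip\noindent\emph{One tile.}
Let $k_0$ be a multiple of $G$. We claim that the staircase $H(R,\cdot)$ on $[k_0,k_0+G]$ can be computed in $O(G\log^2w/w)$ time. For a set of rows $I$, let $n_I(k)$ count the points with row in $I$ and column in $[k_0,k)$. For $i\in R$,
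\[
f(i)+\pi^\Sigma(i,k)=\big(f(i_0)+\pi^\Sigma(i_0,k_0)\big)+a(i)+n_{[i,i_1)}(k)+n_{[i_1,m)}(k),
\]
where $a(i)=f(i)-f(i_0)-|\{r\in[i_0,i):\pi(r)<k_0\}|$. The first term is $f(0)$ if $G=m$. Otherwise it costs one oracle query, which is $O(w^2)=O(G/w)$ time. All other terms have $O(\log w)$ bits.

Four binary searches convert the sides of the tile into ranks in the sorted lists of its two strips. Scans of the short records then produce all values $a(i)$ and $n_{[i_1,m)}(k)$, as well as the points of the tile in row order. It remains to find $e_R$, where for a dyadic interval $I=[s,t)\subseteq R$ we set
\[
e_I(k)=\min_{i\in I}\big(a(i)+n_{[i,t)}(k)\big).
\]
If $I$ has halves $I_0$ and $I_1$, then $n_I=n_{I_0}+n_{I_1}$ and $e_I=\min\{e_{I_0}+n_{I_1},\,e_{I_1}\}$. The pair $(n_I,e_I)$ changes only at the points of the tile with row in $I$. Represent it by its initial value and one record for each such point, in column order. The list of $I$ is then a merge of the lists of its halves. A level has $O(G)$ records of $O(\log w)$ bits and takes $O(1)$ scans. There are $O(\log w)$ levels, which proves the claim.

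\smallskip\noindent\emph{Choosing the tiles.}
The matrix $H$ is Monge. Indeed, for $R<R'$ and $k<k'$, apply the Monge inequality of $\pi^\Sigma$ to the rows that attain $H(R,k')$ and $H(R',k)$. Run SMAWK on the columns $0,G,2G,\dots,m$ of $H$, evaluating each entry by the claim. This processes $O(m/G)$ tiles.

For $k\in[k_0,k_0+G]$, the topmost optimal strip lies between those of $k_0$ and $k_0+G$. Summed over $k_0$, this leaves $O(m/G)$ tiles. Compute their staircases and take pointwise minima, including the constant $f(m)$. To take the minimum of two staircases of length $G$, compare their initial values. If these differ by more than $G$, keep the lower staircase. Otherwise use a scan with registers of $O(\log w)$ bits. The total time is $O((m/G)\cdot G\log^2w/w)$. \qed
\end{proof}

\section{Constructing Hard Instances for Arbitrary Scoring}\label{sec:hard}

The notation of this section is independent of the previous three. Let $F$ be a formula with $v$ variables and size $2^{o(v)}$. After adding $O(1)$ dummy variables, we view an assignment as a tuple $(a,b,\sigma,p)\in[r]^2\times[X]^2$, where $X=h^2$ and $r,h$ are powers of two. Thus $2^v=r^2h^4$.

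For each $(a,b)$ we define a weighted grid of side about $h^3$ that tests all $h^4$ choices of $(\sigma,p)$. We then simulate the grids by highly compressible strings, and finally pass to a fixed scoring function.

\subsection{A grid that tests a formula}

Call a pair in $[X]^2$ \emph{reached} if it is congruent modulo $X$ to $(\sigma,(h+t)\sigma+u)$ for some $\sigma\in[X,2X)$ and $t,u\in[h]$.

At least half of all pairs are reached. There are $X^2$ triples $(\sigma,t,u)$, and two triples collide when they share $\sigma$ and $(t-t')\sigma\equiv u'-u\pmod X$. The case $t=t'$ gives $X^2$ ordered collisions. For $t\ne t'$, the number $g=\gcd(t-t',X)$ divides $h$. Each $u$ then admits $h/g$ values of $u'$, with $g$ solutions $\sigma$ for each. This gives at most $h^4=X^2$ further collisions, and the Cauchy--Schwarz inequality yields the claim.

Hence $O(v)$ XOR-translates of the reached set cover $[X]^2$. They can be chosen greedily in $X^2v^{O(1)}$ time, using the Walsh--Hadamard transform to evaluate all translates at once. Replace $F$ by the disjunction of its correspondingly translated copies. We may then assume that \emph{if $F$ is satisfiable, it has a satisfying assignment with $(\sigma,p)$ reached.}

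Next we draw $F\vee\mathit{false}$ as a \emph{network}, treating $\mathit{false}$ as a literal. A network is a set of points $(c,o)$ with $o\ge0$ and $o\equiv c\pmod2$, some of which carry literals. It begins and ends with a single point of offset $o=0$. A \emph{route} goes from the first point to the last through points of the network, by steps $(1,\pm1)$. A \emph{zigzag} alternates between offsets $0$ and $1$.
\begin{itemize}
\item A literal is a zigzag of length two, with the literal on its middle point.
\item For an AND, concatenate the two networks.
\item For an OR, pad the two networks with zigzags to a common length, so that their literals have different coordinates $c$. Lift the second by the least even $d$ that exceeds all offsets of the first by at least two. Prepend a section of length $d$ consisting of a zigzag and the ramp of points $(c,c)$, and append its mirror image.
\end{itemize}
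An assignment satisfies $F$ exactly when some route meets only true literals. Some route meets only the literal $\mathit{false}$. Each $c$ carries at most one literal. The offsets are linear, and the length is quadratic, in the size of $F$. Pad the length to a power of two $m=2^{o(v)}$, $m\ge4$, such that all offsets are below $m-1$.

Let $x=2mX$, $\Lambda=hmx$ and $M=4\Lambda=8m^2h^3$. The grid $\mathcal G_{a,b}$ has cells $(i,j)\in[M]^2$. A path enters through the left or top side, moves down or right between cells, and leaves through the bottom or right side. Entrances and exits are numbered from the bottom-left to the top-right corner, starting at $0$.

The \emph{time} of a cell is $\tau=i+j-\Lambda$. For $1\le e\le hm$, \emph{epoch} $e$ consists of the steps from time $(e-1)x$ to time $ex$. The \emph{index} of an integer $e$ is the $c\in\{1,\dots,m\}$ with $c\equiv e\pmod m$. The epochs form $h$ \emph{rounds} of $m$ epochs each. The costs are as follows.
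\begin{enumerate}
\item Down steps are free. A right step out of a cell is allowed only if $0\le\tau<\Lambda$, and costs $2(\tau\bmod x)+1$.
\item Consider a cell of time $ex$, where $0\le e\le hm$ has index $c$. It is forbidden unless $(c,j\bmod m)$ is a point of the network. If $c=m$, we also require $m^2\mid j$. The cell costs $1$ if the point carries a literal.
\item Consider a cell of time $(e-1)x+s$, where $0<s<x$ and epoch $e$ has index $c$. It refunds $1$ to a path that enters from the left and leaves downwards, provided that $(c,j\bmod m)$ carries a literal that is true under
\begin{equation}\label{eq:decode}
\Big(a,\ b,\ \Big\lfloor\frac{s+1}m\Big\rfloor\bmod X,\ \Big\lfloor\frac{j-cs+m}{m^2}\Big\rfloor\bmod X\Big).
\end{equation}
\item Entering at the top of a column $j<\Lambda$ costs $m^3U(\lfloor j/m^2\rfloor)$, and leaving at the bottom of column $j$ costs $m^3U'(\lfloor j/m^2\rfloor)$. Here
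\begin{align*}
U(p)&=2\sigma p-h\sigma^2-h\sigma&&\text{with }\sigma=\lfloor p/h\rfloor,\\
U'(p)&=-2\sigma p+2h\sigma^2+h\sigma&&\text{with }\sigma=\lfloor p/(2h)\rfloor.
\end{align*}
\end{enumerate}
The charges in rule 4 are quadratic polynomials in the bits of the entrance or exit number. We exclude all other entrances by a penalty of size $M^{O(1)}$ that is affine in the three leading bits. A path that uses a permitted entrance runs through all rounds and leaves at the bottom.

\begin{lemma}\label{lem:grid}
Let $E=h(m+1)$. The cheapest path in $\mathcal G_{a,b}$ costs at most $E$. If it costs less, then $F$ is satisfiable. It does cost less if $F(a,b,\sigma,p)$ holds for some reached pair $(\sigma,p)$.
\end{lemma}
\begin{proof}
Suppose that an epoch has $s$ right steps, and $I$ pairs consisting of a down step and a later right step. Its steps cost $s^2+2I$, and it earns at most $I+1$ refunds. If $I\ge1$, the term $2I$ pays for these. If $I=0$, a refund can occur only in the final column of the epoch, and then the last cell costs $1$. So the epoch, including its last cell, costs at least $s^2$. If it ends at a literal, equality holds exactly when $I=0$ and the refund is earned.

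Round $t\in[h]$ goes from a column $m^2p_t$ to a column $m^2p_{t+1}$. Put $\sigma_t=p_{t+1}-p_t$, and write the number of right steps in its $c$th epoch as $s_c=m\sigma_t+d_c$. The $d_c$ sum to zero, and they are odd by rule 2. Thus
\[
\sum_cs_c^2=m^3\sigma_t^2+\sum_cd_c^2\ge m^3\sigma_t^2+m.
\]
The round therefore costs $m^3\sigma_t^2+m$ plus a nonnegative integer \emph{excess}.

If all $d_c=\pm1$, then the partial sums $o_c=d_1+\dots+d_c$ form a route, because the residue $m-1$ is forbidden. The $c$th epoch ends in column $j=m^2p_t+cm\sigma_t+o_c$. Since $0\le o_c-cd_c+m<m^2$, the assignment (\ref{eq:decode}) for this $j$ and $s=s_c$ is $(a,b,\sigma_t\bmod X,p_t\bmod X)$, whatever $c$ is. So excess $0$ implies that this assignment satisfies $F$. Conversely, let $\sigma_t\in[X,2X)$, so that $0<m\sigma_t\pm1<x$. Then the route through $\mathit{false}$ attains excess $1$, and excess $0$ is attainable if the assignment satisfies $F$.

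Finally, $\lfloor p/h\rfloor$ maximizes $2\sigma p-h\sigma^2-h\sigma$ over the integers $\sigma$. Taking $\sigma=\lfloor p_h/(2h)\rfloor$ and using $\sigma_t^2\ge2\sigma\sigma_t-\sigma^2$, we get
\[
U(p_0)+\sum_t\sigma_t^2\ge(2\sigma p_0-h\sigma^2-h\sigma)+2\sigma(p_h-p_0)-h\sigma^2=-U'(p_h).
\]
Equality holds whenever $p_t=(h+t)\sigma+u$ for fixed $\sigma$ and $u\in[h]$. Hence every path costs at least $hm$ plus its total excess, with equality for these sequences $p_t$. All three claims follow. \qed
\end{proof}

For a power of two $Y$, divide the grid into aligned $Y\times Y$ squares. The $DIST$ table of a square lists the cheapest costs from its $2Y$ entrances to its $2Y$ exits under rules 1--3. A right step is charged to the cell that it leaves.

\begin{lemma}\label{lem:types}
The squares of each size fall into $m^{O(1)}$ types, independent of $(a,b)$ and computable from the corner of a square in $2^{o(v)}$ time. Two squares of the same type differ only by a constant $\lambda$ added to the cost of every right step.
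\end{lemma}
\begin{proof}
The type records the position of the square relative to the times $0$ and $\Lambda$. By alignment there are $O(1)$ possibilities. Between these times, the rules are periodic with period $mx$ in both coordinates. For $Y\ge x$ it therefore suffices to record the corner modulo $mx$, which has at most $m^2$ values.

Let $Y<x$. The square meets at most two epochs, and an epoch boundary can lie only $0$ or $Y$ time units after its top-left corner. Record this boundary, the indices of the epochs, and the column of the corner modulo $m^2$.

Each of the epochs reads at most one variable. A variable of $a$ or $b$ is the same in all cells. Any other variable is a fixed bit $t$ of a number $L_0+\ell$. Here $\ell$ is a fixed affine function of the local coordinates with $|\ell|=O(mY)$, and $L_0$ is a multiple of $Y$. If $2^t$ is at most the length of the range of $\ell$, record $L_0\bmod2^{t+1}$, which has $O(m)$ values. Otherwise the bit changes at most once over that range, at one of $O(m)$ possible values of $\ell$. Record its initial value and the place of the change. \qed
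\end{proof}

The number of right steps of a path is its exit column minus its entrance column. So the constant $\lambda$ amounts to charges on the entrances and exits that are affine in the position along each side.

\subsection{Simulating the grid by compressible strings}

Consider strings $A$ and $B$, indexed from $0$, and a table $\kappa$ with values in $\mathbb Z\cup\{\infty\}$. We call the positions of $A$ rows and those of $B$ columns. A \emph{trajectory} is a sequence $z_0,\dots,z_{|A|}$ with \emph{speeds} $z_{i+1}-z_i\in\{1,2\}$. Its cost is
\[
\sum_i\kappa(A[i],B[z_i],z_{i+1}-z_i).
\]

\begin{lemma}\label{lem:device}
There are strings $A_a$ and $B_b$, for $a,b\in[r]$, and one table $\kappa$ over $2^{o(v)}$ symbols with finite entries of absolute value $M^{O(1)}$, such that:
\begin{itemize}
\item each string has length between $M$ and $M2^{o(v)}$, independent of $a$ and $b$, and has an SLP constructible in $2^{o(v)}$ time;
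\item in any concatenation of strings $B_b$ and blank symbols, a finite-cost trajectory of $A_a$ stays within a single copy of some $B_b$, and its least cost there is that of the cheapest path in $\mathcal G_{a,b}$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix a representative square of each type. Add a dummy type, which connects the $i$th entrance only to the $i$th exit, at cost $0$. Let $T$ bound the number of types. Let $\Pi=c_1(T+v^2)$ for a large even constant $c_1$, and let $q=2^{\lceil\sqrt{v\log\Pi}\rceil}$. Both are $2^{o(v)}$. We treat the sizes $Y=1,q,q^2,\dots,M$ in turn, using a smaller power of two in place of $q$ for the last step if necessary. Representatives are found from the top down, by listing the subsquares of each representative.

For each $Y$ we construct a unit $y$, a set $\Omega\subseteq[y]$ of size $Y$, one row string $A$ of length $16y$, and for each type $\theta$ a column string $B_\theta$ of length $36y$. The \emph{inputs} are the columns $\Omega\cup(3y+\Omega)$. The \emph{outputs} are the inputs shifted by a multiple of $y$ that does not depend on $\theta$. A trajectory from an input cannot leave $B_\theta$, as its speed is at most $2$. We maintain the following invariant: every finite-cost trajectory from an input ends at an output, and the cheapest costs form the $DIST$ table of the representative of $\theta$.

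\smallskip\noindent\emph{A single cell.}
Take $y=v$ and $\Omega=\{0\}$. Give every row, and every column of every $B_\theta$, its own symbol, so that each step can be priced or forbidden separately. We describe the allowed steps in the coordinate $z_i-i$, which grows by $0$ or $1$ in each row.

The left input moves from $0$ to $3y-1$, while the right input stays at $3y$. Two parallel tracks of $y$ rows follow. The main track, at $3y$, can be entered from both inputs and carries the cost of the cell. The side track, at $3y-1$, can be entered only from the left input and carries that cost minus the refund. Both tracks lead to the left output at $3y$. The main track also leads, at the cost of a right step, to $3y+1$ and on to the right output at $6y$. The remaining rows have speed $1$. For the dummy type, both inputs simply move by $3y$ at the same time.

The refund may depend on one bit of $a$ or $b$. The $k$th row of the parallel tracks records the $k$th bit of $a$, and the symbols of $B_\theta$ record the one relevant bit of $b$. This is the only dependence on $(a,b)$ in the construction.

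\smallskip\noindent\emph{From $Y$ to $qY$: the strings.}
A \emph{slab} is a run of $y$ rows or columns. The new row string consists of copies of $A$ and of routing slabs. Each routing slab uses two fresh symbols, one for its first row and one for the others.

A new column string is divided into periods of $\Pi$ slabs. Each period begins with a \emph{station}, the concatenation of all old strings $B_\theta$, and is filled up with routing slabs. To each routing slab we assign a monomial of degree at most two in the bits of a number in $[Y]$. We do so periodically, and so that every monomial occurs. A symbol in such a slab records the level, the new type, the number of the slab, and whether its offset lies in $\Omega$. If it does, the symbol also records the value of the monomial on the rank of the offset in $\Omega$. Against a symbol of a station, a routing row allows only speed $1$, at cost $0$.

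A \emph{bus} at slab $C$ is the set of columns $Cy+\Omega$, which we call its wires. A \emph{move} is the passage through one routing slab of rows. During a move a bus reads only the slabs $C,C+1,C+2$. We use $2q$ buses and keep them at least three slabs apart, so $\kappa$ can prescribe a single speed for each bus separately. Speed $2$ is available whenever these three slabs avoid the stations. This gives two operations.
\begin{itemize}
\item \emph{Charging.} During $\Pi$ moves at speed $1$, each bus starts a move on a slab of every monomial. By pricing the first rows of these moves, we can charge the wires of each bus any quadratic polynomial in the bits of their ranks.
\item \emph{Gaining.} A bus gains one slab by making a move at speed $2$. Below, the positions of the buses modulo $\Pi$ always form at most two clusters of diameter $O(T)$. Stations have length $O(T)$. So in all but $O(T)$ of any $\Pi$ consecutive moves, and hence in at least half of them, every bus may use speed $2$. Gains of up to $\Delta$ slabs can therefore be made in exactly $2\Delta+\Pi$ moves, with buses that need equal gains moving in unison.
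\end{itemize}

\smallskip\noindent\emph{From $Y$ to $qY$: the schedule.}
A square of side $qY$ is a circuit on buses $0,\dots,2q-1$. Its subsquare $(I,J)\in[q]^2$ acts on buses $q-1-I+J$ and $q-I+J$ in layer $I+J$. In each layer, pair up the remaining buses with the same parity and give these pairs the dummy type. An end bus may have an absent partner.

At the start of a layer, partners are $3$ slabs apart and consecutive pairs are $\Pi$ slabs apart. We then proceed as follows.
\begin{enumerate}
\item Charge the entrance terms by which each subsquare differs from its representative.
\item A pair that needs type number $k\in[T]$ gains $36k$ slabs.
\item Make fewer than $\Pi$ moves at speed $1$, until each pair stands on the inputs of its string $B_\theta$, in its own station. Then run a copy of $A$.
\item A pair that used type number $k$ gains $36(T-k)$ slabs. Charge the exit terms.
\item The right member of every pair gains $\Pi-6$ slabs, which switches the pairing.
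\end{enumerate}
The number of moves in each step does not depend on the new type. So a single row string serves all types. The circuit takes $O(q\Pi)$ slabs of rows, including the switches needed to start and end with the pairs $(0,1),(2,3),\dots$. Let $Q=c_2q\Pi$ bound this number, for an integer constant $c_2$, and let the new unit be $Qy$.

Initially, place the first $q$ buses in paired position starting at slab $\Pi/2$. Their wires form the new set $\Omega$. Place the other $q$ buses in the same way, $3Q$ slabs further on. Before the circuit, the first group gains $3Q-q\Pi/2$ slabs. After it, the second group gains the same amount. Each of these takes at most $6Q$ moves. Then all buses gain a common amount below $Q$, in at most $3Q$ moves, to make their total gain a multiple of $Q$. Continue at speed $1$ until there are $16Q$ slabs of rows. With column strings of $36Q$ slabs, the invariant is restored.

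\smallskip\noindent\emph{The last level and the size.}
At size $M$, also charge rule 4 and the entrance penalty, before and after the circuit. Let the first row forbid every column symbol except those of the inputs, which lie in routing slabs. The resulting strings are $A_a$ and $B_b$.

There are $O(v/\log q)$ levels, and each multiplies $y/Y$ by $O(\Pi)$. The lengths are thus $M2^{O(\sqrt{v\log\Pi})}=M2^{o(v)}$. A level adds $O(TQ)$ symbols and slabs. Each routing slab has an SLP of size $2^{o(v)}$. Indeed, $\Omega$ consists of at most $q$ translates of the previous $\Omega$, and on each translate a monomial restricts to a monomial or to zero. \qed
\end{proof}

\subsection{Passing to a fixed scoring function}

\begin{lemma}\label{lem:fixed}
For every integer $D\ge2$ there is a fixed metric scoring function with costs in $\mathbb Z[2^{1/D}]$ and the following property. Let $A$ and $B$ have SLPs of total size $n$ over $\gamma$ symbols. Let $Z$ bound $\gamma$, the lengths, and the absolute values of the finite entries of $\kappa$. Suppose that some trajectory from $0$ to $|B|$ has finite cost. Then the least such cost can be recovered from the edit distance of two strings that are longer by a factor of at most $\ell=\gamma Z^{O(1/D)}$, up to a constant depending on $D$. Their SLPs have size $O(n+\gamma\ell)$ and can be built in that time, up to a factor polylogarithmic in $Z$.
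\end{lemma}
\begin{proof}
Replace $\infty$ by $3Z^2$. We first make the costs independent of the speed. Replace each row symbol $\mathsf a$ by $\mathsf a\,\circ$ and each column symbol $\mathsf b$ by $(\mathsf b,1)(\mathsf b,2)$, and prepend $\circ$ to both strings. A row $\circ$ costs $0$ on even columns and a prohibitive $Z^{O(1)}$ on the odd columns $(\mathsf b,1)$. A row $\mathsf a$ costs $\kappa(\mathsf a,\mathsf b,d)$ on $(\mathsf b,d)$. A step of speed $d$ from $z$ now corresponds to the columns $2z,\,2z+d,\,2z+2d$. The task becomes to assign a column to every row, the first to the first and the last to the last, with speeds $1$ and $2$, where a cost depends only on the two symbols.

Divide the costs by a large $Z^{O(1)}$, so that any sum of at most $2Z+1$ of them lies in $[-1/2,1/2]$. It suffices to represent them with a sufficiently small error $Z^{-O(1)}$.

\smallskip\noindent\emph{Representing a cost.}
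Let $\vartheta=2^{1/D}$. For each $K\ge1$, the pigeonhole principle gives a nonzero $\xi_K=\sum_{i<D}k_i\vartheta^i$ with integers $|k_i|\le K$ and $|\xi_K|=O(K^{1-D})$. Its norm is a nonzero integer and its conjugates are $O(K)$, so also $|\xi_K|=\Omega(K^{1-D})$. Such an element is found in time polylogarithmic in $K$, by rounding the $\vartheta^i$ to within $K^{-D}$ and using that integer programming in fixed dimension takes polynomial time~\cite{Lenstra}.

Greedily subtracting $O(1)$ copies of each of $\pm\xi_1,\pm\xi_2,\pm\xi_4,\dots,\pm\xi_K$ approximates a cost within $O(K^{1-D})$ by a sum of $O(K)$ terms $\pm\vartheta^i$. So $K=Z^{O(1/D)}$ suffices. Order the terms so that all partial sums lie in $[-2,2]$, by taking a term of sign opposite to the current sum whenever one remains.

\smallskip\noindent\emph{The strings.}
Encode a row symbol as $\$\,\#\,s_1\,\#\,s_2\cdots\#\,s_\ell$. The numbers $s_i$ form sections of equal length, one for each column symbol. Each section lists the terms of the corresponding cost, padded with zeros. Every interval of the $s_i$ has a sum of absolute value at most $6$. Encode a column symbol as $\$\,\#\,t_1\cdots\#\,t_\ell$, with $t_i=1$ in its own section and $t_i=0$ elsewhere. Form $A^*$ by joining the row codes with $\#^{\ell+2}$, and $B^*$ by joining the column codes with $\#$. The two strings use disjoint copies of the alphabet.

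Let $\Gamma=30$. Insertions and deletions cost $2\Gamma$. Between the two alphabets, replacing $\$$ by $\$$ or $\#$ by $\#$ costs $3\Gamma$, and replacing a number $s$ by a number $t\in\{0,1\}$ costs $3\Gamma+st$, in either direction. Any other replacement of distinct symbols costs $4\Gamma$, and can be ignored in favour of a deletion and an insertion. All these costs lie in $[2\Gamma,4\Gamma]$, so they define a metric.

Call the symbols of $A^*$ other than $\#$, and the symbols $\#$ of $B^*$, \emph{required}. Each matched pair contains exactly one required symbol. So an alignment that misses $k$ required symbols costs $C+\Gamma k+\sum st$, where $C$ is known and the sum is over the matched numbers.

If $k=0$, each row code is aligned symbol by symbol with a column code, the first with the first and the last with the last. Between two row codes, at most $\ell+2$ symbols $\#$ of $B^*$ are consumed, so at most one column code is skipped. Conversely, every assignment of columns with speeds $1$ and $2$ arises in this way. The sum $\sum st$ is its approximate scaled cost, and lies in $[-1,1]$.

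If $k\ge1$, cut the alignment at the missed required symbols into at most $k+1$ parts. Within a part, consecutive symbols other than $\#$ of a row code are matched to consecutive such symbols of one column code. Each complete row code contributes one approximate cost. Each of the at most two incomplete row codes of a part contributes an interval sum. Hence $\Gamma k+\sum st\ge30k-1-12(k+1)>1$, and the alignment is not optimal. \qed
\end{proof}

\section{Putting It All Together}\label{sec:together}

\subsubsection*{Proof of Theorem~\ref{thm:main}.}
Over a fixed alphabet $\Sigma$, we can build SLPs of size $O(N/w)$ in $O(N)$ time. Create a variable for every string of length at most $\frac12\log_{|\Sigma|}N$, and concatenate these variables. For $n\ge N/w$ we have $L=\Theta(\log w)$, so the claimed bound is smallest, up to a constant, at $n=N/w$. We may therefore assume $n=O(N/w)$.

Let $L'=\min\{L,\sqrt w\}$, and run the block algorithm with
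\[
x=\Big\lceil\frac Nn\cdot\frac{\log w}{\sqrt{LL'}}\Big\rceil .
\]
Since $\Omega(\log w)\le\sqrt{LL'}\le L$ and $N/n=\Omega(w)$, we have $x=\Omega(w)$ and $x=O(N/n)$. Let $m$ be the least power of two that is at least $\max\{4Wx,w\}$. Then $m=\Theta(x)$ and $\mu(m)=O(LL'/w)$.

By Lemmas~\ref{lem:merge} and~\ref{lem:output}, building and preprocessing the repository takes $O(n^2xLL'/w)$ time. The tables of single letters obtain their oracles by a product with the identity. By Lemma~\ref{lem:output}, visiting the blocks takes $O((N^2/x)\log^2w/w)$ time. Both terms are
\[
O\Big(nN\cdot\frac{\log w}{w}\cdot\sqrt{LL'}\Big).
\]
This also absorbs the remaining $O(N)$ work, because $n=\Omega(w)$. It is the precise bound of the theorem, and $L=O(w)$ gives the simpler one. \qed

\begin{remark}
The size of the alphabet was used only to ensure $n=O(N/w)$. Consider an unbounded alphabet with bounded integer costs, and suppose $n>N/w$. Take $x$ to be a small constant times $w/\log w$. A product or a block is then a single table lookup, and the time is $O(n^2+N^2\log^2w/w^2)$. So $O(nN)$ time suffices for the Levenshtein distance over any alphabet.
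\end{remark}

\subsubsection*{Proof of Theorem~\ref{thm:lower}.}
We combine the strings of Lemma~\ref{lem:device} into one instance. Let $\omega=|B_b|$. A \emph{free} row allows both speeds at cost $0$ on every column.

For the column string, list $B_0,\dots,B_{r-1}$ twice, following each by $9\omega$ blanks. This has length $V=20r\omega$. Add $2V$ blanks at each end. For the row string, list $A_0,\dots,A_{r-1}$, with $6\omega$ free rows between neighbours and $2V$ free rows at each end.

A finite-cost trajectory runs every $A_a$ inside a copy of some $B_b$. The free rows lead from column $0$ to any column of any copy, from any column of a copy to any column of the next, and from any copy to the end. So any chosen pair $(a,b)$ occurs in some trajectory that pairs the $A_a$ with consecutive copies and is optimal within each. By Lemma~\ref{lem:grid}, the least cost is below $rE$ if and only if $F$ is satisfiable. Lemma~\ref{lem:fixed} turns this into an edit-distance instance.

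Fix $\alpha'\in(0,\alpha)$. Split the variables so that $r=\Theta(R^{\alpha'})$, where $R=rh^3$. Then
\[
2^v=r^2h^4=\Theta\big(R^{(4+2\alpha')/3}\big).
\]
We have $Z=R^{O(1)}$ with an absolute exponent, and $\gamma=R^{o(1)}$. For any fixed $\eta\in(0,\alpha')$, a large enough $D$ therefore gives
\[
R\le N\le R^{1+\eta+o(1)}\qquad\text{and}\qquad n\le R^{\alpha'+o(1)}\le N^\alpha .
\]
The reduction takes $(h^4+r)2^{o(v)}$ time. The assumed algorithm takes $R^{(1+\eta)((4+2\alpha)/3-\varepsilon)+o(1)}$ time. Choose $\alpha'$ close enough to $\alpha$ and $\eta$ small enough, depending only on $\alpha$ and $\varepsilon$. Both times are then $O(2^{(1-\delta)v})$ for some $\delta>0$. \qed

\end{document}
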